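\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\tr}{Tr}

\title[Sharp spectral estimates in infinite volume]{A short proof of sharp spectral estimates in domains of infinite volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary, self-contained proof of the Geisinger--Weidl bounds on eigenvalue means of the Dirichlet Laplacian in horn-shaped regions, and of their Lieb--Thirring inequality with remainder term. The operator-valued Lieb--Thirring inequality, on which these bounds have rested, is replaced by the expansion of a single square.

Two constants in the original statements need correction. We show this and prove the corrected statements in the full range of parameters.
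\end{abstract}

\maketitle

\section{Introduction}

Consider the operator $H_\Omega=-\Delta-V$ with Dirichlet boundary conditions on an open set $\Omega\subset\R^d$, and the Riesz means of its negative eigenvalues,
$$
R_\sigma(V;\Omega)\,=\,\tr(H_\Omega)_-^\sigma .
$$
Here $a_\pm=\max\{\pm a,0\}$. For $\sigma\ge3/2$, Laptev and Weidl \cite{LW00} established the inequality of Lieb and Thirring \cite{LT76} with the semiclassical constant:
\begin{equation}\label{eq:lt}
R_\sigma(V;\Omega)\,\le\,L^{cl}_{\sigma,d}\int_\Omega V_+^{\sigma+d/2}\,dx,
\qquad
L^{cl}_{\sigma,d}=\frac{\Gamma(\sigma+1)}{(4\pi)^{d/2}\,\Gamma(\sigma+\frac d2+1)} .
\end{equation}
For a constant potential $V\equiv\La>0$ on a set of infinite volume this says nothing, although the left side may well be finite. The standard examples are the horn-shaped regions
\begin{equation}\label{eq:horn}
\Omega_\nu\,=\,\bigl\{(x',t)\in\R^{d-1}\times\R\,:\,|x'|\,|t|^{\nu/(d-1)}<1\bigr\},\qquad d\ge2,\quad\nu\ge1,
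\end{equation}
whose eigenvalue asymptotics in the plane were found by Simon \cite{Sim83}.

The main theorem of Geisinger and Weidl on such domains \cite[Theorem 3.2]{GW10} says that, for $\nu>1$ and $\sigma\ge3/2$, the mean $R_\sigma(\La;\Omega_\nu)$ is bounded for all $\La>0$ by an explicit multiple of $\La^{\sigma+(d-1+\nu)/2}$. In the plane this bound is exactly Simon's asymptotic term. They also treat the critical case $\nu=1$, $d=2$ \cite[Theorem 3.4]{GW10}, and they improve \eqref{eq:lt} for non-constant potentials \cite[Theorems 4.1 and 4.5]{GW10}. In this article we reprove all four theorems.

The estimates in \cite{GW10} come from a reduction to one-dimensional sections of $\Omega$, following \cite{Lap97,Wei08}. The hard part of this reduction is imported from \cite{LW00}: it is the sharp Lieb--Thirring inequality for operator-valued potentials. To prove that inequality one approximates by matrix potentials, and then uses either the trace formulae of scattering theory \cite{LW00} or, more simply, removes the eigenvalues successively by commutation and a matrix Riccati equation \cite{BL00}.

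We need none of these steps. For finitely many test functions $\psi=(\psi_1,\dots,\psi_N)^T$ we expand $\int|\partial_1\psi-M\psi|^2\,dx\ge0$, where the matrix $M(x_1)$ is the Gram matrix of $\psi$ to the right of $x_1$ minus the Gram matrix to the left. Together with the inequality $ab\le2a^2+b^2/8$, this yields the reduction at $\sigma=3/2$ with the sharp constant. Only the min-max principle, calculus and basic facts on one-dimensional ground states are assumed. In particular, \eqref{eq:lt} is proved along the way. For the remainder term, one use of Green's formula replaces the interpolation between boundary conditions carried out in \cite{GW10}.

The square has close relatives in earlier work. Benguria and Loss \cite{BL04} used the cumulative mass of one function as a variable. Read and Schulz \cite{RS26} combined the cumulative Gram matrix of an orthonormal family with a completion of squares, and found the sharp one-dimensional constant for $\sigma=1$. Closest are the preprints \cite{Ope26a,Ope26b}, which cover $1/2<\sigma<3/2$ by an ``action inequality'' proved along a path of symmetric matrices from $K$ to $-K$. For diagonal $K$, our Lemma \ref{lem:square} is the limiting case $\sigma=3/2$ of that inequality, and $M$ is such a path. In those preprints the path solves a regularized nonlinear equation and is found by a topological argument. What we add is that at $\sigma=3/2$ it can be written down, and that the resulting inequality applies directly to the sections of a domain. The use of vector-valued orthonormal families in this subject goes back to \cite{DLL08}, and the passage to $\sigma>3/2$ is the argument of Aizenman and Lieb \cite{AL78}.

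Two points in \cite{GW10} have to be corrected; we refer throughout to the arXiv version of December 2010. First, the constant in \cite[Theorem 3.2]{GW10} contains a factor $1/(d-1)$, which makes the statement false for $d\ge3$. We prove the theorem as stated for $d=2$, and for $d\ge3$ we prove it without this factor and show that the resulting constant is optimal. Second, \cite[Theorems 4.1 and 4.5]{GW10} involve a threshold $2\ln3$, with which the asserted upper bounds can be negative. We prove them with the threshold $4$ and the original remainder.

Section \ref{sec:ind} contains the square and the reduction to sections. In Section \ref{sec:const} we deduce the bounds for horn-shaped regions. Section \ref{sec:pot} is independent of Section \ref{sec:const} and deals with non-constant potentials.

\section{Reduction of the dimension}\label{sec:ind}

All functions are real-valued. For $V\in L^1_{\rm loc}(\Omega)$ and $u\in C_0^\infty(\Omega)$ put $h[u]=\int_\Omega(|\nabla u|^2-Vu^2)\,dx$. We define the Riesz means through the min-max values
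$$
E_k(V;\Omega)=\inf_{\substack{F\subset C_0^\infty(\Omega)\\ \dim F=k}}\ \max_{\substack{u\in F\\ \|u\|_2=1}}h[u],
\qquad
R_\sigma(V;\Omega)=\sum_{k\ge1}E_k(V;\Omega)_-^\sigma\in[0,\infty].
$$
This agrees with $\tr(H_\Omega)_-^\sigma$ whenever the closure of $h$ defines a semibounded operator $H_\Omega$. For $\sigma\ge1$ we have the familiar formula
\begin{equation}\label{eq:var}
R_\sigma(V;\Omega)\,=\,\sup\Bigl\{\sum_{j=1}^Nh[u_j]_-^\sigma\,:\,N\in\N,\ u_1,\dots,u_N\in C_0^\infty(\Omega)\text{ orthonormal}\Bigr\}.
\end{equation}
Indeed, the eigenvalues $\theta_1\le\dots\le\theta_N$ of $h$ on the span of the $u_j$ satisfy $\theta_k\ge E_k$, and convexity gives $\sum h[u_j]_-^\sigma\le\sum(\theta_k)_-^\sigma$. For the opposite inequality, diagonalize $h$ on the sum of nearly optimal subspaces for $E_1,\dots,E_N$.

Given $1\le n\le d$, write $x=(x',y)\in\R^n\times\R^{d-n}$ and
$$
\Omega(x')=\{y:(x',y)\in\Omega\},\qquad V_{x'}(y)=V(x',y).
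$$
We regard $\R^0$ as a point of measure one. Thus for $n=d$ the mean $R_\gamma(V_x;\Omega(x))$ equals $V(x)_+^\gamma$ in $\Omega$ and vanishes outside.

\begin{pro}\label{pro:sections}
Let $\sigma\ge3/2$ and $1\le n\le d$. Then\footnote{The integrand is measurable: in the definition of $E_k$ it suffices to use a countable family of subspaces of $C_0^\infty(\R^{d-n})$, independent of $x'$, and each of them is admissible for an open set of $x'$.}
$$
R_\sigma(V;\Omega)\,\le\,L^{cl}_{\sigma,n}\int_{\R^n}R_{\sigma+n/2}\bigl(V_{x'};\Omega(x')\bigr)\,dx' .
$$
\end{pro}

\begin{rem}
The case $n=d-1$ is \cite[Proposition 2.1]{GW10}, and the case $n=d$ is \eqref{eq:lt}.
\end{rem}

The proof rests on the following inequality, in which $x=(s,y)\in\R\times\R^{d-1}$.

\begin{lem}\label{lem:square}
For $\psi\in C_0^\infty(\R^d;\R^N)$ define the symmetric $N\times N$ matrices
$$
G(s)=\int_{\R^{d-1}}\psi(s,y)\,\psi(s,y)^T\,dy,\qquad K=\int_\R G(s)\,ds .
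$$
Then
$$
2\int_\R\tr G(s)^2\,ds\,\le\,\int_{\R^d}|\partial_s\psi|^2\,dx+\frac13\tr K^3 .
$$
\end{lem}

\begin{proof}
The symmetric matrix $M(s)=K-2\int_{-\infty}^sG$ satisfies $M'=-2G$. It equals $K$ near $-\infty$ and $-K$ near $+\infty$. We expand
$$
0\,\le\int_{\R^d}|\partial_s\psi-M\psi|^2\,dx
=\int_{\R^d}|\partial_s\psi|^2\,dx-\int_\R\tr(MG')\,ds+\int_\R\tr(M^2G)\,ds .
$$
An integration by parts gives $\int\tr(MG')\,ds=2\int\tr G^2\,ds$. By cyclicity of the trace, $\tr(M^2G)=-\frac16(\tr M^3)'$, so the last integral equals $\frac13\tr K^3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:sections}]
First let $n=1$ and $\sigma=3/2$, and denote by $h_s$ the form associated with $V_s$ on $\Omega(s)$. In \eqref{eq:var} we need only consider orthonormal functions $u_j$ with $h[u_j]=-\kappa_j^2$, $\kappa_j>0$. Put $\psi_j=\sqrt{\kappa_j}\,u_j$. In the notation of the lemma, $K=\operatorname{diag}(\kappa_1,\dots,\kappa_N)$ and $\sum_jh[\psi_j]=-\tr K^3$. The last identity reads
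\begin{equation}\label{eq:energy}
\tr K^3+\int_{\R^d}|\partial_s\psi|^2\,dx\,=\,-\int_\R\sum_jh_s[\psi_j(s,\cdot)]\,ds .
\end{equation}

Fix $s$ and multiply $\psi(s,\cdot)$ by an orthogonal matrix that diagonalizes $G(s)$. This does not change the sum on the right of \eqref{eq:energy}. The non-zero components now have the form $\sqrt{g_i}\,e_i$, where the $g_i$ are the positive eigenvalues of $G(s)$ and the $e_i\in C_0^\infty(\Omega(s))$ are orthonormal. Hence $ab\le2a^2+b^2/8$ and \eqref{eq:var} give
$$
-\sum_jh_s[\psi_j(s,\cdot)]\,\le\,\sum_ig_i\,h_s[e_i]_-\,\le\,2\tr G(s)^2+\frac18R_2(V_s;\Omega(s)).
$$
Insert this into \eqref{eq:energy} and apply Lemma \ref{lem:square}. The terms $\int|\partial_s\psi|^2\,dx$ cancel, leaving $\frac23\sum_j\kappa_j^3\le\frac18\int R_2(V_s;\Omega(s))\,ds$. By \eqref{eq:var},
\begin{equation}\label{eq:32}
R_{3/2}(V;\Omega)\,\le\,\frac3{16}\int_\R R_2(V_s;\Omega(s))\,ds ,
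\end{equation}
which is the claim, since $L^{cl}_{3/2,1}=3/16$.

Next let $n=1$ and $\sigma>3/2$. Replacing $V$ by $V-\tau$ adds $\tau$ to every $E_k$. So for $0<a<b$, with $B$ the Beta function,
$$
\int_0^\infty\tau^{b-a-1}R_a(V-\tau;\Omega)\,d\tau\,=\,B(b-a,a+1)\,R_b(V;\Omega).
$$
Apply \eqref{eq:32} to $V-\tau$ and integrate against $\tau^{\sigma-5/2}\,d\tau$. This gives the claim with the constant $\frac3{16}B(\sigma-\frac32,3)/B(\sigma-\frac32,\frac52)=L^{cl}_{\sigma,1}$.

Finally, to pass from $n$ to $n+1$, apply the case just proved to each section $\Omega(x')$, with exponent $\sigma+n/2$, and use
\begin{equation}\label{eq:product}
L^{cl}_{\sigma,n}\,L^{cl}_{\sigma+n/2,1}\,=\,L^{cl}_{\sigma,n+1}.
\end{equation}
This completes the proof.
\end{proof}

From now on we write $n=d-1\ge1$ and $\gamma=\sigma+n/2$. Each section $\Omega(x')$ is a disjoint union of open intervals $J_k(x')$, and its form is the orthogonal sum of the forms on these intervals. Therefore
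\begin{equation}\label{eq:intervals}
R_\sigma(V;\Omega)\,\le\,L^{cl}_{\sigma,n}\int_{\R^n}\sum_kR_\gamma\bigl(V_{x'};J_k(x')\bigr)\,dx' ,\qquad\sigma\ge3/2 .
\end{equation}

\section{Constant potentials}\label{sec:const}

Let $V\equiv\La>0$. On an interval $J$ of finite length $l$ the eigenvalues are explicit:
\begin{equation}\label{eq:explicit}
R_\gamma(\La;J)\,=\,\sum_{j\in\N}\Bigl(\La-\frac{\pi^2j^2}{l^2}\Bigr)_+^\gamma .
\end{equation}
The bounds for the regions \eqref{eq:horn} follow by inserting this into \eqref{eq:intervals}.

\subsection{Horn-shaped regions}

We begin with the main theorem.

\begin{thm}\label{thm:horn}
Let $d\ge2$, $\nu>1$ and $\sigma\ge3/2$. Then for every $\La>0$
$$
R_\sigma(\La;\Omega_\nu)\,\le\,C_{\sigma,d,\nu}\,\La^{\sigma+(d-1+\nu)/2},
$$
where
$$
C_{\sigma,d,\nu}\,=\,\frac{\zeta(\nu)}{2^{d-1}}\Bigl(\frac2\pi\Bigr)^\nu
\frac{\Gamma(\frac\nu2+1)\,\Gamma(\sigma+1)}{\Gamma(\frac{d+1}2)\,\Gamma(\sigma+\frac{d+1+\nu}2)} .
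$$
The constant is optimal: the quotient of the two sides tends to one as $\La\to\infty$.
\end{thm}

\begin{rem}
The constant printed in \cite[Theorem 3.2]{GW10} is $C_{\sigma,d,\nu}/(d-1)$. It agrees with ours for $d=2$, and it is too small for $d\ge3$ by the last assertion of the theorem. The discrepancy is the ratio between the area of the unit sphere and the volume of the unit ball in $\R^{d-1}$. Note also that the bound forces $E_k(0;\Omega_\nu)\to\infty$, so discreteness of the spectrum needs no separate proof.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:horn}]
For $x'\ne0$ the section is one interval, of length $l(x')=2|x'|^{-n/\nu}$. The set of $x'$ with $\pi^2j^2/l(x')^2<E$ is a ball of volume $v_n(2\sqrt E/(\pi j))^\nu$, where $v_n=\pi^{n/2}/\Gamma(\frac n2+1)$. Writing $(\La-a)_+^\gamma=\gamma\int_0^\La(\La-E)^{\gamma-1}\mathbf 1_{\{a<E\}}\,dE$ for $a\ge0$, we find that the right side of \eqref{eq:intervals} equals
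$$
L^{cl}_{\sigma,n}\,v_n\,\zeta(\nu)\Bigl(\frac2\pi\Bigr)^\nu\gamma\int_0^\La(\La-E)^{\gamma-1}E^{\nu/2}\,dE
\,=\,C_{\sigma,d,\nu}\,\La^{\gamma+\nu/2}.
$$
Here we used $L^{cl}_{\sigma,n}v_n\Gamma(\gamma+1)=2^{-n}\Gamma(\sigma+1)/\Gamma(\frac{d+1}2)$. This proves the inequality.

For optimality we inscribe boxes. Let $F(x')=\sum_j(1-\pi^2j^2/l(x')^2)_+^\gamma$, so that $L^{cl}_{\sigma,n}\int F\,dx'=C_{\sigma,d,\nu}$ by the case $\La=1$ above. Take an open cube $Q\subset\R^n\setminus\{0\}$, and put $l_Q=\inf_Ql$ and $a=\La^{\nu/(2n)}$. Since $l(ax')=l(x')/\sqrt\La$, the box
$$
P_Q\,=\,aQ\times\bigl\{t:|t|<l_Q/(2\sqrt\La)\bigr\}
$$
lies in $\Omega_\nu$. Its Dirichlet eigenvalues are $\La(\pi^2j^2/l_Q^2+\varepsilon^2|m|^2)$ with $j\in\N$, $m\in\N^n$ and $\varepsilon=\pi/(a\sqrt\La\,|Q|^{1/n})$. As $\La\to\infty$, the sums over $m$ are Riemann sums for $\int_{\R_+^n}(c-|\xi|^2)_+^\sigma\,d\xi=\pi^nL^{cl}_{\sigma,n}c_+^\gamma$, with $c=1-\pi^2j^2/l_Q^2$. Only finitely many $j$ contribute, and thus
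$$
\lim_{\La\to\infty}\La^{-\gamma-\nu/2}R_\sigma(\La;P_Q)\,=\,L^{cl}_{\sigma,n}\,|Q|\,\inf_QF .
$$
Disjoint cubes give disjoint boxes. By \eqref{eq:var}, for any finite family of disjoint cubes,
$$
\liminf_{\La\to\infty}\La^{-\gamma-\nu/2}R_\sigma(\La;\Omega_\nu)\,\ge\,L^{cl}_{\sigma,n}\sum_Q|Q|\,\inf_QF .
$$
Since $F$ is non-negative and continuous away from the origin, the supremum of the right side over all such families is $C_{\sigma,d,\nu}$.
\end{proof}

\subsection{The critical case}

We turn to the planar region $\Omega_1=\{(x,y):|xy|<1\}$.

\begin{thm}\label{thm:critical}
Let $\sigma\ge3/2$. If $\La\le\pi^2/16$, then $R_\sigma(\La;\Omega_1)=0$. Otherwise
$$
R_\sigma(\La;\Omega_1)\,\le\,\frac{\La^{\sigma+1}\ln\La}{\pi(\sigma+1)}+\frac{C\,\La^{\sigma+1}}{\sigma+1},
\qquad C=\frac{1+2\ln(12/\pi)}{\pi}<1.18 .
$$
\end{thm}

\begin{rem}
This contains \cite[Theorem 3.4]{GW10}, where the bound on $C$ is $1.466\ldots$ The diagonal sections used below are taken from there, and the idea of discarding short intervals is from \cite{Wei08}.
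\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:critical}]
In the coordinates $s=(x+y)/\sqrt2$, $t=(x-y)/\sqrt2$ the region is $|s^2-t^2|<2$. Its section at $s$ is one interval of length $2\sqrt{s^2+2}$ if $|s|<\sqrt2$, and otherwise two intervals of length $4/(\sqrt{s^2+2}+\sqrt{s^2-2})$. In both cases the length $l$ satisfies $l\le4$ and $|s|\,l\le4\sqrt2$.

The sum \eqref{eq:explicit} vanishes unless $l>\pi/\sqrt\La$, and comparison with an integral shows that it is at most $L^{cl}_{\gamma,1}\,l\,\La^{\gamma+1/2}$. Let $S$ be the union of all intervals longer than $\pi/\sqrt\La$. By \eqref{eq:intervals} and \eqref{eq:product},
$$
R_\sigma(\La;\Omega_1)\,\le\,\frac{|S|\,\La^{\sigma+1}}{4\pi(\sigma+1)} .
$$
For $\La\le\pi^2/16$ the set $S$ is empty. For larger $\La$, its points satisfy $|x+y|<8\sqrt\La/\pi$ and $\min\{|x|,|y|\}<1<4\sqrt\La/\pi$. Hence $S\subset\Omega_1\cap(-T,T)^2$ with $T=12\sqrt\La/\pi$, and the latter set has area $4(1+2\ln T)$.
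\end{proof}

\section{Non-constant potentials}\label{sec:pot}

In this section $V\ge0$. For an open interval $I$ of finite length put
$$
A(V;I)=|I|\int_IV\,dt,\qquad r(V;I)=\frac{2\bigl(\int_IV\,dt\bigr)^2}{\exp(A(V;I))-1},
$$
with $r=0$ if $V$ vanishes almost everywhere on $I$.

\subsection{The remainder on an interval}

As in \cite{GW10}, the remainder comes from comparing the ground state on $I$ with that on the line.

\begin{thm}\label{thm:1d}
Let $I$ be a bounded open interval, $\sigma\ge3/2$ and $0\le V\in L^{\sigma+1/2}(I)$. If $A(V;I)\le4$, then $R_\sigma(V;I)=0$. If $A(V;I)>4$, then
\begin{equation}\label{eq:1d}
R_\sigma(V;I)\,\le\,L^{cl}_{\sigma,1}\int_IV^{\sigma+1/2}\,dt-r(V;I)^\sigma .
\end{equation}
\end{thm}

\begin{rem}
In \cite[Theorem 4.1]{GW10} the number $4$ is replaced by $2\ln3=2.197\ldots$, but the proof there presupposes a negative eigenvalue. For $I=(0,1)$, $V\equiv9/4$ and $\sigma=3/2$ we have $A=9/4$ and $r=1.19\ldots$, so the right side of \eqref{eq:1d} is $243/256-r^{3/2}<0$. Since Theorem \ref{thm:1d} gives $R_\sigma=0$ for $2\ln3<A\le4$, it implies the original statement in every case in which that statement is true.
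\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:1d}]
By scaling we may take $I=(0,1)$, so that $A=\int_IV\,dt$ and $r=2A^2/(e^A-1)$. Every $u\in C_0^\infty(I)$ satisfies $2\|u\|_\infty\le\|u'\|_1\le\|u'\|_2$, and hence $\int Vu^2\,dt\le\frac A4\|u'\|_2^2$. This classical argument for Lyapunov's inequality settles the case $A\le4$.

Let $A>4$, extend $V$ by zero, and put $\lambda=-E_1(V;I)$ and $\mu=-E_1(V;\R)\ge\lambda$. We claim that
\begin{equation}\label{eq:gap}
\mu\,\ge\,\lambda_++r .
\end{equation}
The trial function $e^{-\operatorname{dist}(t,I)}$ gives $\mu\ge(A-1)/2>3/2$. On the other hand, $e^A-1>A^2(\frac12+\frac A6+\frac{A^2}{24})>\frac{11}6A^2$, so $r<12/11$. Thus $\mu>r$, and it remains to show that $\mu-\lambda\ge r$.

Let $u$ and $\phi$ be the positive normalized ground states on $I$ and on $\R$. They are $C^1$ on $[0,1]$ with absolutely continuous derivatives. Write $\mu=k^2$ with $k>0$. From $\|\phi\|_\infty^2\le\|\phi'\|_2$ we get the well-known bound
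$$
k^2\,\le\,A\|\phi'\|_2-\|\phi'\|_2^2\,\le\,A^2/4 .
$$
Since $V\ge0$ and $\lambda\le k^2$, both ground states satisfy $f''\le k^2f$ on $I$. Variation of constants then gives $f(t)\le f(0)\cosh kt+f'(0)k^{-1}\sinh kt$. Now $u(0)=0$, and $\phi'(0)=k\phi(0)$ because $\phi(t)=\phi(0)e^{kt}$ for $t\le0$. Therefore
$$
\int_0^1u\phi\,dt\,\le\,\phi(0)u'(0)\int_0^1e^{kt}\,\frac{\sinh kt}k\,dt
\,=\,\phi(0)u'(0)\,\frac{e^{2k}-1-2k}{(2k)^2}\,\le\,\frac2r\,\phi(0)u'(0).
$$
In the last step we used that $(e^z-1-z)/z^2$ increases for $z>0$ and that $2k\le A$. By reflection, the same bound holds with $-\phi(1)u'(1)$ in place of $\phi(0)u'(0)$. Green's formula yields
$$
(\mu-\lambda)\int_0^1u\phi\,dt\,=\,\phi(0)u'(0)-\phi(1)u'(1)\,\ge\,r\int_0^1u\phi\,dt ,
$$
and \eqref{eq:gap} follows.

By \eqref{eq:gap} we have $\lambda_+^\sigma+r^\sigma\le\mu^\sigma$, and $E_j(V;I)\ge E_j(V;\R)$ for all $j\ge2$. Hence $R_\sigma(V;I)+r^\sigma\le R_\sigma(V;\R)$. The one-dimensional case of Proposition \ref{pro:sections} bounds the right side by $L^{cl}_{\sigma,1}\int_IV^{\sigma+1/2}\,dt$.
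\end{proof}

\subsection{The remainder in higher dimensions}

For an unbounded interval $I$ we set $r(V;I)=0$, and we define $A(V;I)$ as before with the convention $\infty\cdot0=0$. Let $\mathcal K(x')$ be the set of those $k$ for which $A(V_{x'};J_k(x'))>4$, and put
$$
\Omega_V\,=\,\bigl\{(x',t)\,:\,t\in J_k(x')\text{ for some }k\in\mathcal K(x')\bigr\}.
$$

\begin{thm}\label{thm:general}
Let $\Omega\subset\R^d$ be open, $d\ge2$ and $\sigma\ge3/2$. Suppose that $0\le V\in L^1_{\rm loc}(\Omega)$ and that $V_{x'}\in L^{\sigma+d/2}(\Omega(x'))$ for almost every $x'\in\R^{d-1}$. Then
\begin{multline*}
R_\sigma(V;\Omega)+L^{cl}_{\sigma,d-1}\int_{\R^{d-1}}\sum_{k\in\mathcal K(x')}r\bigl(V_{x'};J_k(x')\bigr)^{\sigma+(d-1)/2}\,dx'\\
\le\,L^{cl}_{\sigma,d}\int_{\Omega_V}V^{\sigma+d/2}\,dx .
\end{multline*}
\end{thm}

\begin{rem}
This is \cite[Theorem 4.5]{GW10} with the threshold $4$. With $2\ln3$ the statement fails for $\Omega=(0,1)^2$, $V\equiv9/4$ and $\sigma=3/2$, because $L^{cl}_{2,1}(9/4)^{5/2}=81/(20\pi)<1.3<r^2$. An interval with $2\ln3<A\le4$ contributes nothing to our bound. So our bound is at least as strong as the original one whenever the contributions of these intervals to the latter are non-negative.
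\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:general}]
We estimate the terms in \eqref{eq:intervals}. If $k\notin\mathcal K(x')$, the term vanishes, either by Theorem \ref{thm:1d} or because $V_{x'}=0$ almost everywhere on $J_k(x')$. If $k\in\mathcal K(x')$, then
$$
R_\gamma\bigl(V_{x'};J_k(x')\bigr)+r\bigl(V_{x'};J_k(x')\bigr)^\gamma\,\le\,L^{cl}_{\gamma,1}\int_{J_k(x')}V_{x'}^{\sigma+d/2}\,dt .
$$
This is Theorem \ref{thm:1d} for a bounded interval, and the one-dimensional case of Proposition \ref{pro:sections} for an unbounded one. Sum over $k$, integrate over $x'$, and use \eqref{eq:product}.
\end{proof}

\end{document}
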